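\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Pd}{\mathcal P_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp soundness of the axis-parallel line test]
{The sharp soundness threshold for the axis-parallel line test over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a low-agreement form of the Polishchuk--Spielman theorem with an
optimal error term, over every field and in every dimension. For polynomials of
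degree $d$ on a grid of side $n$, the error has order $(d^2/n)^{1/3}$, and this
order is attained in every positive characteristic. In particular, soundness at
low agreement over general fields requires a grid whose side is quadratic in
the degree, although a linear side suffices at high agreement.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\F$ be a field, let $m\geq 2$ and $d\geq 1$, and consider a grid
\[
\Omega=S_1\times\dots\times S_m\subset \F^m,\qquad |S_1|=\dots=|S_m|=n .
\]
A \emph{line} will always be an axis-parallel line of $\Omega$, and $\ell_i(x)$
denotes the line through $x$ in direction $i$. A \emph{table} assigns to each
line $\ell$ a polynomial $T_\ell$ in one variable of degree at most $d$. We are
concerned with the structure of its agreement set
\begin{align}\label{G}
G=\{x\in\Omega:\ T_{\ell_1(x)}(x_1)=\dots=T_{\ell_m(x)}(x_m)\}.
\end{align}
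The number $\eps=|G|/n^m$ is the probability that the table passes the
axis-parallel line test at a random point.

\subsection{Background}

Let $\Pd$ be the space of polynomials over $\F$ of degree at most $d$ in each
variable. The restrictions of any $f\in\Pd$ form a table with $\eps=1$.
A soundness theorem is a converse, which recovers global polynomials from a
table with many agreements.

\begin{definition}
A polynomial $f\in\Pd$ \emph{matches} a line $\ell$ if its restriction to $\ell$
is the polynomial $T_\ell$. It \emph{explains} a point if it matches all $m$
lines through that point.
\end{definition}

Axis-parallel tests go back to Babai, Fortnow and Lund \cite{BFL} and to Arora
and Safra \cite{ASa}, who used them to construct probabilistically checkable
proofs. When $\eps$ is close to $1$, the basic result in the plane is the
following.

\begin{theorem}[\textbf{Polishchuk--Spielman} \cite{PS}]\label{ps}
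Let $m=2$ and $\delta>0$. If $\eps>1-\delta^2$ and $n>2\delta n+2d$, then some
$f\in\Pd$ agrees with both the row and the column polynomials at more than
$(1-2\delta^2)n^2$ points.
\end{theorem}

Thus a grid of side $O(d)$ suffices, over every field, at high agreement.
The hypotheses force $\eps>3/4$. Chiesa, Manohar and Shinkar \cite{CMS} proved
an analogue for small $\eps$. Their argument uses the
K\H{o}v\'ari--S\'os--Tur\'an theorem and needs $n$ to be exponential in $d$.

\subsection{Motivation}

For the test that uses lines in all directions, the corresponding gap has been
closed. Arora and Sudan \cite{ASu} proved soundness at low agreement over fields
of size polynomial in $d$, by interpolation and Hensel lifting. Harsha, Kumar,
Saptharishi and Sudan \cite{HKSS} reduced the size to $d/\eps^{O(1)}$ over all
finite fields. They point out that the natural high-degree extension of the
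algebraic lemma behind Theorem \ref{ps} fails with only two directions.

Lifting along parallel lines underlies the proximity gap theorems
\cite{BCIKS,BCHKS}. Closest to the present paper is the recent work of Harsha,
Kopparty, Kumar, Saptharishi and Sudan \cite{HKKSS}. Their Lemma 2.1 is a
high-degree version of the Polishchuk--Spielman lemma in which the parallel
lines are tied together by one transversal line. In view of these works, we
regard planar soundness for $n$ at least \emph{some} polynomial in $d/\eps$ as
known. Two questions remain.

\medskip
\noindent\textbf{Q1:} For fixed small $\eps$, does a grid of side $O(d)$ suffice
over every field, as it does in Theorem \ref{ps} and in \cite{HKSS}?

\noindent\textbf{Q2:} What is the optimal relation between $\eps$, $d$ and $n$
under which the test is sound over every field, in the plane and in higher
dimensions?

\subsection{Results}

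The answer to \textbf{Q1} is no, and the answer to \textbf{Q2} is
$n\gtrsim d^2/\eps^3$. Throughout, we write
\begin{align}\label{theta}
\theta=(d^2/n)^{1/3}.
\end{align}

\begin{definition}
A set $H\subset G$ is \emph{coherent} if one can attach to every $x\in H$ a
polynomial $f_x\in\Pd$ that explains $x$, in such a way that $f_x=f_{x'}$
whenever $x,x'\in H$ lie on a common line.
\end{definition}

Subsets of coherent sets are coherent. Our first result is a removal theorem.

\begin{theorem}\label{main}
For every field and every table, there is a coherent set $H\subset G$ with
\begin{align}\label{mainineq}
|G\setminus H|\leq 17m^2\theta\, n^m .
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Put $\tau=17m^2\theta$.
\begin{enumerate}[(a)]
\item If $\eps\geq\tau$, some $f\in\Pd$ explains at least $(\eps-\tau)^m n^m$
points.
\item For every $\gamma>0$, at most $\gamma^{1-m}$ polynomials suffice to
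explain all but $(\gamma+\tau)n^m$ points of $G$.
\end{enumerate}
\end{corollary}

The main term $\eps^m$ in (a) is best possible. Suppose $s$ divides $n$ and
$|\F|\geq s^{m-1}$. Cut each $S_i$ into $s$ equal blocks, indexed by
$\mathbb Z/s$, and attach distinct constants to the $s^{m-1}$ boxes whose
indices sum to zero. Each line meets exactly one of these boxes, and we assign
it the constant of that box. Then $G$ is the union of these boxes, so
$\eps=1/s$. A constant polynomial explains at most $\eps^mn^m$ points. A
nonconstant one explains at most $md\,n^{m-1}$ points, by the Schwartz--Zippel
lemma on each box.

Our second result shows that the error term is also best possible. For a prime
power $q$, write $[j]=(q^j-1)/(q-1)$.

\begin{theorem}\label{sharp}
Let $q$ be a prime power. There are tables with $m=2$ and the following
parameters.
\begin{enumerate}[(i)]
\item For each $k\geq1$: the field is $\F_{q^{2k+2}}$, $n=[2k+2]$, $d=[k]$, and
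\[
\eps\geq \frac{14}{15q}\geq\frac23\,\theta .
\]
Every coherent set has at most $2q^{-k}|G|$ points.
\item For each divisor $e\geq2$ of $q+1$: the grid is $\F_{q^2}\times\F_{q^2}$,
$d=(q+1)/e$, and $\eps\geq 1/e$.
\item For $q\geq3$: the grid is $\F_{q^3}\times\F_{q^3}$, $d=1$, and
$\eps\geq 1/(2q)=\theta/2$.
\end{enumerate}
In each case, every $f\in\Pd$ agrees with both the row and the column
polynomials on at most a fraction $5d/n$ of the grid.
\end{theorem}

A planar table extends to dimension $m$: repeat it in every plane parallel to
the first two axes, and give each remaining line the constant value that the row
polynomials take on it. The agreement set becomes
$G\times S_3\times\dots\times S_m$, and a coherent set meets each of these planes
in a coherent set. So (i) shows that, in every dimension and every positive
characteristic, the factor $17m^2$ in \eqref{mainineq} cannot be replaced by any
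number below $2/3$. Moreover $d/n\leq q^{-k-2}$ in (i). For large $k$, the best
global agreement is therefore smaller than any prescribed power of $\eps$.

Parts (ii) and (iii) concern the traditional setting, where each $S_i$ is a
whole finite field. Suppose that in some fixed positive characteristic the
condition $n\geq Cd^{\alpha}\eps^{-\beta}$ guarantees global agreement
$c\,\eps^2$ on such grids. Then (iii) forces $\beta\geq3$. Part (ii) forces
$\alpha\geq2$: take $e=2$ for odd $q$, and $e=3$ for $q$ an odd power of $2$.
In particular, the test can fail at $\eps\geq1/2$ with $n=(2d-1)^2$.

\subsection{Methods}

The proof of Theorem \ref{main} has three ingredients.
\begin{enumerate}[(1)]
\item A surface of degree $O(1/\eps)$ in the value variable that contains the
graphs of many rows and columns. We find it by interpolating on a random sample,
as in \cite{ASu,HKSS} and in the degree reduction of Guth and Katz \cite{GK}.
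\item Newton's method along one column, which shows that a component of this
surface with many incidences is the graph of a polynomial. The mechanism is that
of \cite{ASu,BCIKS}, and our Lemma \ref{lift} is a variant of
\cite[Lemma 2.1]{HKKSS}. We prove it with explicit constants and for
inseparable surfaces.
\item An induction over cyclic intervals of coordinates, which applies the
planar theorem over rational function fields. It loses nothing in the exponent
of $\theta$.
\end{enumerate}

The contributions of this paper are the removal theorem with the exponent in
\eqref{theta}, its validity in all dimensions, and the matching examples.
The trace polynomials in Example \ref{ex1} are related to those that
Ben-Sasson, Goldberg, Kopparty and Saraf \cite{BGKS} use to show that their
one-and-a-half Johnson bound is tight. For $d=1$, the passage from point--plane
incidences to intersecting lines is due to Rudnev \cite{Ru}; see also \cite{dZ}.

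\subsection*{Concluding remarks}
Optimality here refers to bounds that hold over every field. The examples use
proper subfields, and they say nothing about prime fields or characteristic
zero. They form a two-parameter family, and we do not claim a matching example
for every pair $(n,d)$. We have not tried to optimize the factor $m^2$.

Section \ref{prelim} collects elementary facts and derives Corollary \ref{cor}.
Section \ref{examples} gives the examples that prove Theorem \ref{sharp}.
Section \ref{plane} proves the planar case of Theorem \ref{main}, and Section
\ref{proof} the general case.

\section{Preliminaries}\label{prelim}

For $m=2$ we use the variables $x,y$. The \emph{row} $b\in S_2$ carries a
polynomial $r_b(x)$, the \emph{column} $a\in S_1$ carries a polynomial $c_a(y)$,
and
\[
G=\{(a,b):\ r_b(a)=c_a(b)\}.
\]
The points explained by a given $f$ form a product set $A\times B\subset G$.

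\begin{lemma}\label{basic}
Let $m=2$.
\begin{enumerate}[(a)]
\item Two distinct elements of $\Pd$ match at most $d$ common rows and at most
$d$ common columns.
\item If $A\times B\subset G$ and $|A|,|B|>d$, then some $f\in\Pd$ matches all
columns in $A$ and all rows in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the difference of the two polynomials is divisible by $y-b$ for each
common row $b$, and by $x-a$ for each common column $a$. For (b), Lagrange
interpolation gives an $f\in\Pd$ matching $d+1$ rows of $B$. If $a\in A$, then
$f(a,y)$ and $c_a(y)$ agree at $d+1$ points, so they are equal. Hence, for every
$b\in B$, the polynomials $f(x,b)$ and $r_b(x)$ agree on $A$, so they are equal
too.
\end{proof}

\begin{lemma}\label{LW}
Let $m\geq2$, let $H$ be coherent, and put $H_f=\{x\in H: f_x=f\}$. Then
\[
\sum_f |H_f|^{1-1/m}\leq n^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $N_i(f)$ be the number of lines in direction $i$ that meet $H_f$. The
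Loomis--Whitney inequality \cite{LW} states that
$|H_f|^{m-1}\leq\prod_iN_i(f)$. Hence
$|H_f|^{1-1/m}\leq \frac1m\sum_iN_i(f)$. A line meets at most one of the sets
$H_f$, so $\sum_fN_i(f)\leq n^{m-1}$ for each $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, assuming Theorem \ref{main}]
Take $H$ from the theorem and put $h_f=|H_f|/n^m$. By Lemma \ref{LW},
$\sum_f h_f^{1-1/m}\leq1$. Therefore
\[
\eps-\tau\leq\sum_fh_f\leq\max_f h_f^{1/m},
\]
which is (a). By the same inequality, at most $\gamma^{1-m}$ polynomials have
$h_f>\gamma^m$, and the remaining $h_f$ sum to at most $\gamma$. This is (b).
\end{proof}

\begin{lemma}\label{small}
Let $m=2$, and suppose that every $f\in\Pd$ explains at most $M^2$ points.
Then every coherent set has at most $Mn$ points, and for every $f\in\Pd$,
\[
\#\{(a,b):\ f(a,b)=r_b(a)=c_a(b)\}\leq M^2+2dn .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{LW}, $|H|\leq M\sum_f|H_f|^{1/2}\leq Mn$. If a point counted in the
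display is not explained by $f$, it lies on a line that $f$ does not match. Each
such line contains at most $d$ of these points.
\end{proof}

\section{Three model examples}\label{examples}

In this section we prove Theorem \ref{sharp}. The idea is that a suitable power
of Frobenius exchanges high powers of one variable with high powers of the
other. An expression can then be split into a part of low degree in $x$ and a
part of low degree in $y$, and still take its values in a small subfield. Such
an expression vanishes often.

We will use the following observation twice. Let $\beta$ be a nondegenerate
bilinear form on $\F_q^N$, and let $A,B$ be sets of one-dimensional subspaces
with $\beta(A,B)=0$. If $A$ spans a space of dimension $s$, then $B$ spans one
of dimension at most $N-s$. Hence
\begin{align}\label{orth}
|A||B|\leq [s][N-s]\leq \frac{q^N}{(q-1)^2}\leq 4q^{N-2}.
\end{align}

\begin{example}\label{ex1}
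Let $N=2k+2$ and $\F=\F_{q^N}$, and put
\[
S_1=S_2=\{u^{q-1}:\ u\in\F^*\}.
\]
The map $u\mapsto u^{q-1}$ identifies this set with the one-dimensional
$\F_q$-subspaces of $\F$, so $n=[N]$. Define polynomials of degree $d=[k]$ by
\[
r_b(x)=\sum_{j=0}^k b^{[j+k+1]}x^{[j]},\qquad
c_a(y)=-\sum_{j=0}^k a^{[j+k+1]}y^{[j]} .
\]
Let $a=u^{q-1}$ and $b=v^{q-1}$. Then $u^{q^j}=ua^{[j]}$ and $v^{q^j}=vb^{[j]}$.
Since $v^{q^N}=v$, we get
\begin{align*}
uv\,\big(r_b(a)-c_a(b)\big)
=\sum_{j=0}^k u^{q^j}v^{q^{j+k+1}}+\sum_{j=0}^k u^{q^{j+k+1}}v^{q^j}
=\Tr_{\F/\F_q}\big(uv^{q^{k+1}}\big).
\end{align*}
The right side is a nondegenerate $\F_q$-bilinear form in $(u,v)$. Each column
therefore contains exactly $[N-1]$ points of $G$. As $[N-1]\geq7$,
\[
\eps=\frac{1}{q+1/[N-1]}\geq\frac{14}{15q},
\qquad
\theta^3=\frac{(q^k-1)^2}{(q-1)(q^{2k+2}-1)}\leq\frac1{q^2(q-1)}\leq\frac2{q^3}.
\]
In particular $\frac{14}{15q}\geq\frac23\theta$. By \eqref{orth}, Lemma
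\ref{small} applies with $M=2q^k$. Since $|G|\geq q^{2k}n$, a coherent set has at
most $2q^{-k}|G|$ points. Since $dn\geq q^{3k}$, we also have $M^2+2dn\leq4dn$.
This proves case (i).
\end{example}

\begin{remark}
Using $q[j]+1=[j+1]$ and $a^{[N]}=b^{[N]}=1$, one checks that the graphs of all
these rows and columns lie on the surface
\[
xyz^q-z=x^{[k+1]}-y^{[k+1]}.
\]
Its degree in $z$ is about $1/\eps$. Its weighted degree, in the sense of Section
\ref{plane}, is $\Delta=[k+1]$, and each column meets $[2k+1]\geq\Delta^2/2$
rows. Compare the threshold $2\Delta^2$ in Lemma \ref{lift}.
\end{remark}

\begin{example}\label{ex2}
Let $S_1=S_2=\F=\F_{q^2}$ and $d=(q+1)/e$, and put
\[
r_b(x)=(x-b^q)^d,\qquad c_a(y)=(a^q-y)^d .
\]
With $w=a-b^q$ we have $r_b(a)=w^d$ and $c_a(b)=w^{qd}$. These are equal exactly
when $w=0$ or $w^{(q^2-1)/e}=1$. This happens for $1+(q^2-1)/e$ values of $w$, so
$\eps\geq1/e$.

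Let $F(x,y)=(x^q-y)(x-y^q)$. Then $F(x,b)=r_b(x)^e$ and $F(a,y)=c_a(y)^e$ for all
$a,b\in\F$. Being a product of two distinct irreducible polynomials, $F$ is not
an $e$-th power. So for $f\in\Pd$ the polynomial $f^e-F$ is nonzero, and it has
degree at most $q+1$ in each variable. Hence $f$ matches at most $q+1$ rows and
at most $q+1$ columns. Lemma \ref{small} applies with $M=q+1$, and
$M^2+2dn\leq5dn$. This proves case (ii).
\end{example}

\begin{example}\label{ex3}
Let $S_1=S_2=\F=\F_{q^3}$. Fix $\omega\in\F\setminus\F_q$, and let
$V=\F_q+\F_q\omega$. For each $a\in\F$, the linear map $V\to\F/V$ given by
$u\mapsto au$ has a nonzero kernel. Choose a nonzero $u$ in this kernel, and
write
\[
u=u_1+u_2\omega,\qquad au=u_3+u_4\omega,\qquad u_i\in\F_q .
\]
The point $[u_1:u_2:u_3:u_4]\in\mathbb P^3(\F_q)$ determines $a$. Let
$v,v_1,\dots,v_4$ be the same data for $b$, and put
\[
r_b(x)=\frac{v_2+v_4x}{v},\qquad c_a(y)=\frac{u_2+u_4y}{u}.
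\]
Then
\[
uv\,\big(r_b(a)-c_a(b)\big)=u_1v_2-u_2v_1+u_3v_4-u_4v_3 .
\]
So $G$ is obtained from the orthogonality relation of a nondegenerate form on
$\F_q^4$ by removing $[4]-q^3=[3]$ projective points on each side. Every
projective point is orthogonal to exactly $[3]$ points. For $q\geq3$ this gives
\[
|G|\geq[3]\,([4]-2[3])\geq q^5/2,
\]
that is, $\eps\geq1/(2q)$. By \eqref{orth}, Lemma \ref{small} applies with
$M=2q$, and $M^2+2n\leq4n$. This proves case (iii).
\end{example}

\section{Interpolation and Newton's method in the plane}\label{plane}

Throughout this section $m=2$, and $\F$ is any field, not necessarily finite or
perfect. For a nonzero $P=\sum_kP_k(x,y)z^k\in\F[x,y,z]$, put
\[
\wt_xP=\max_{P_k\neq0}\,(\deg_xP_k+kd),\qquad
\wt_yP=\max_{P_k\neq0}\,(\deg_yP_k+kd).
\]
Both weights are additive under products. The polynomials $P(x,b,r_b(x))$ and
$P(a,y,c_a(y))$ have degree at most $\wt_xP$ and $\wt_yP$, respectively. We say
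that the row $b$, or the column $a$, \emph{lies on} $P$ if the corresponding
polynomial is zero.

\subsection{Part I: A surface through many rows and columns}

\begin{lemma}\label{interp}
Let $0<\eta\leq1$, $D=3\lceil4/\eta\rceil$ and $\Delta=Dd$, and assume
$\Delta^2\leq n$. Let $E\subset G$ satisfy $|E|\geq\eta n^2$. Then there is a
nonzero $Q$ with $\wt_xQ,\wt_yQ\leq\Delta$ such that, for at least
$\frac5{12}\eta n^2-\Delta n$ points of $E$, both the row and the column lie
on $Q$.
\end{lemma}

\begin{proof}
Call a column heavy if it contains at least $\eta n/2$ points of $E$. The heavy
columns contain at least $\eta n^2/2$ points of $E$ in total.

Choose a uniformly random set $R$ of $t=D\Delta/3\leq n$ rows. For a heavy column
$a$, let $Z_a$ be the number of $b\in R$ with $(a,b)\in E$. This hypergeometric
variable has mean $\mu\geq t\eta/2\geq2\Delta$ and variance at most $\mu$.
Since $\Delta\geq12$, Chebyshev's inequality gives
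\[
\Pr(Z_a\leq\Delta)\leq 4/\mu\leq1/6 .
\]
Fix $R$ so that the heavy columns with $Z_a>\Delta$ contain at least
$\frac5{12}\eta n^2$ points of $E$, and let $E'$ be the set of these points.

The number of monomials with both weights at most $\Delta$ is
\[
\sum_{l=0}^D(ld+1)^2\geq\frac{(\Delta+1)^2}{D^2}\sum_{l=0}^Dl^2
>\frac{D(\Delta+1)^2}{3}>t(\Delta+1).
\]
Requiring a row to lie on $Q$ imposes $\Delta+1$ linear conditions. So there is a
nonzero $Q$, with both weights at most $\Delta$, on which all rows of $R$ lie.

If $Z_a>\Delta$, then $Q(a,y,c_a(y))$ has more than $\Delta$ roots, so the column
$a$ lies on $Q$. In the same way, a row that contains more than $\Delta$ points of
$E'$ lies on $Q$. The other rows contain at most $\Delta n$ points of $E'$.
\end{proof}

Let $P$ be irreducible with $\deg_zP>0$. In characteristic zero put $\pi=1$. In
characteristic $p$, let $\pi$ be the largest power of $p$ with
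$P\in\F[x,y,z^\pi]$. Write
\[
P(x,y,z)=\widetilde P(x,y,z^\pi).
\]
Then $\widetilde P(x,y,u)$ is irreducible and $\partial_u\widetilde P\neq0$.
For a column $a$ on $P$, define
\begin{align}\label{xi}
\xi_a(y)=(\partial_u\widetilde P)\big(a,y,c_a(y)^\pi\big).
\end{align}
This polynomial has degree at most $\wt_yP$.

Let $Q$ be as in Lemma \ref{interp}, and let $Q_1,\dots,Q_J$ be its distinct
irreducible factors, up to scalars. Call a column \emph{regular} if it lies on
exactly one $Q_j$, this factor involves $z$, and the polynomial \eqref{xi} for
$P=Q_j$ is nonzero.

\begin{lemma}\label{regular}
At most $2D\Delta$ of the columns on $Q$ fail to be regular.
\end{lemma}

\begin{proof}
Put $D_j=\deg_zQ_j$ and $\Delta_j=\wt_xQ_j$, so that $\sum_jD_j\leq D$ and
$\sum_j\Delta_j\leq\Delta$. Consider
\[
W(x,y)=\prod_{D_j=0}Q_j\ \cdot
\prod_{\substack{i<j\\ D_i,D_j>0}}\Res_z(Q_i,Q_j)\ \cdot
\prod_{D_j>0}\Res_u\big(\widetilde Q_j,\partial_u\widetilde Q_j\big).
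\]
The two arguments of each resultant are coprime over $\F(x,y)$, so $W\neq0$.
Each resultant belongs to the ideal generated by its arguments. Hence
$W(a,y)=0$ whenever the column $a$ lies on $Q$ and is not regular. Finally,
\[
\deg_xW\leq\sum_{D_j=0}\Delta_j
+\sum_{\substack{i<j\\ D_i,D_j>0}}(D_i\Delta_j+D_j\Delta_i)
+\sum_{j}2D_j\Delta_j\leq2D\Delta . \qedhere
\]
\end{proof}

\subsection{Part II: Newton's method along a column}

\begin{lemma}\label{lift}
Let $P$ be irreducible, with $\deg_zP>0$ and $\wt_xP,\wt_yP\leq\Delta$.
Suppose that
\begin{enumerate}[(1)]
\item more than $\Delta$ columns lie on $P$;
\item for one such column $a$, at least $2\Delta^2$ rows $b$ lie on $P$ and
satisfy $(a,b)\in G$ and $\xi_a(b)\neq0$.
\end{enumerate}
Then some $f\in\Pd$ matches every row and every column that lies on $P$.
\end{lemma}

\begin{proof}
Translating $x$ preserves the weights, so we may assume $a=0$. Write $c=c_0$ and
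$\xi=\xi_0$. Note that $\pi d\leq\Delta$, since $\deg_zP\geq\pi$.

\emph{Step 1: a power series root.} Expand
\[
\widetilde P\big(x,y,c(y)^\pi+w\big)=\sum_{i,k\geq0}A_{ik}(y)\,x^iw^k .
\]
Here $\deg A_{ik}\leq\Delta$, $A_{00}=0$ and $A_{01}=\xi$. Substitute $x=\xi^2s$
and $w=\xi v$, and divide by $\xi^2$. The equation $\widetilde P=0$ becomes
\begin{align}\label{newton}
v=-\sum_{2i+k\geq2}A_{ik}\,\xi^{2i+k-2}\,s^iv^k .
\end{align}
Every term on the right has $i\geq1$ or $k\geq2$. Comparing coefficients
therefore determines recursively a unique solution $v=\sum_{j\geq1}v_j(y)s^j$
without constant term, and each $v_j$ lies in $\F[y]$. We claim that
\begin{align}\label{deg}
\deg v_j\leq(2j-1)\Delta .
\end{align}
Indeed, $v_j$ is a sum of terms $-A_{ik}\xi^{2i+k-2}v_{j_1}\cdots v_{j_k}$ with
$j_1+\dots+j_k=j-i$ and all $j_l<j$. By induction, such a term has degree at most
\[
(2i+k-1)\Delta+\big(2(j-i)-k\big)\Delta=(2j-1)\Delta .
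\]

\emph{Step 2: the series terminates.} Let $b$ be one of the rows in (2). The
polynomial
\[
s\longmapsto\frac{r_b(\xi(b)^2s)^\pi-c(b)^\pi}{\xi(b)}
\]
has no constant term, because $r_b(0)=c(b)$. It solves \eqref{newton} at $y=b$,
because the row $b$ lies on $P$. By uniqueness it equals $\sum_jv_j(b)s^j$. Its
degree is at most $\pi d$, so $v_j(b)=0$ for all $j>\pi d$. There are at least
$2\Delta^2$ such $b$, and \eqref{deg} gives
\[
v_j=0\qquad\text{for }\ \pi d<j\leq\Delta .
\]
Put
\[
g(x,y)=c(y)^\pi+\sum_{j=1}^{\pi d}v_j(y)\,\xi(y)^{1-2j}x^j\ \in\ \F(y)[x].
\]
Then $g$ agrees with the power series root modulo $x^{\Delta+1}$, so
$\widetilde P(x,y,g)$ is divisible by $x^{\Delta+1}$. On the other hand, its degree
in $x$ is at most $\wt_xP\leq\Delta$. Hence $\widetilde P(x,y,g)=0$.

\emph{Step 3: there is no denominator.} By Gauss's lemma, $\widetilde P$ is
irreducible over $\F(x,y)$. It has the root $g$, so $\widetilde P=Uu-V$ with
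coprime $U,V\in\F[x,y]$ and $V/U=g$. Thus $U$ divides a power of $\xi$, and in
particular $U\in\F[y]$. Every column $a'$ on $P$ satisfies
\[
V(a',y)=U(y)\,c_{a'}(y)^\pi .
\]
Since $\deg_xV\leq\Delta$, Lagrange interpolation from $\Delta+1$ such columns
shows that $U$ divides $V$. So $U$ is a nonzero constant.

Now let $a'$ be any column and $b'$ any row on $P$. Then
\[
r_{b'}(a')^\pi=V(a',b')/U=c_{a'}(b')^\pi .
\]
The map $t\mapsto t^\pi$ is injective, so $(a',b')\in G$. More than $d$ rows and
more than $d$ columns lie on $P$, and Lemma \ref{basic}(b) completes the proof.
\end{proof}

\subsection{The planar theorem}

Assume $\theta\leq1/16$ and put $\eta=16\theta$, so that
\begin{align}\label{eta}
d^2=\eta^3n/4096 .
\end{align}
Call $f\in\Pd$ \emph{rich} if it matches at least $\eta n/8=2\theta n$ rows.
Since $n\geq d$, we have
\begin{align}\label{thetan}
\theta n=(dn)^{2/3}\geq d,
\end{align}
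so a rich polynomial matches more than $d$ rows.

\begin{proposition}\label{rich}
If $E\subset G$ and $|E|\geq\eta n^2$, then some point of $E$ is explained by a
rich polynomial.
\end{proposition}

\begin{proof}
Take $D$ and $\Delta$ as in Lemma \ref{interp}. Then $D\leq15/\eta$, and by
\eqref{eta},
\begin{align}\label{Delta}
\Delta^2\leq225\,d^2/\eta^2\leq\eta n/18 .
\end{align}
So the lemma applies and gives a polynomial $Q$. Keep only the points of $E$
whose row and column lie on $Q$. Assign each row and each column on $Q$ to one
irreducible factor on which it lies. Now discard three kinds of points.
\begin{enumerate}[(1)]
\item Points whose column is not regular. By Lemma \ref{regular}, there are at
most $2D\Delta n$ of them.
\item Points $(a,b)$ in a regular column with $\xi_a(b)=0$. There are at most
$\Delta n$ of them.
\item Points $(a,b)$ in a regular column whose row and column are assigned to
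different factors. If the column lies on $Q_j$, then $b$ is a root of
$\prod_{i\neq j}Q_i(a,y,c_a(y))$, because $r_b(a)=c_a(b)$. This polynomial is
nonzero and has degree at most $\Delta$. So there are at most $\Delta n$ such
points.
\end{enumerate}
By \eqref{Delta}, the number of remaining points is at least
\[
\tfrac5{12}\eta n^2-(2D\Delta+3\Delta)n\ \geq\ \tfrac5{12}\eta n^2-3\Delta^2n\
\geq\ \tfrac14\eta n^2 .
\]

As long as some line contains at least one but fewer than $\eta n/8$ of the
remaining points, discard those points. Each of the $2n$ lines is emptied at
most once, so fewer than $\eta n^2/4$ points are lost. Hence some point $(a,b)$
survives. Let $P$ be the factor assigned to its row and its column.

The survivors in the column $a$ give at least $\eta n/8\geq2\Delta^2$ rows as in
hypothesis (2) of Lemma \ref{lift}. The survivors in the row $b$ give at least
$\eta n/8>\Delta$ columns on $P$. The polynomial supplied by that lemma is
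therefore rich, and it explains $(a,b)$.
\end{proof}

\begin{theorem}\label{planar}
Let $m=2$ and $\theta\leq1/16$. Then there is a coherent set $H\subset G$ with
$|G\setminus H|\leq17\theta n^2$, for which each polynomial attached to a point
of $H$ matches more than $d$ rows.
\end{theorem}

\begin{proof}
There are fewer than $16/\eta$ rich polynomials. Otherwise, take
$L=\lceil16/\eta\rceil\leq17/\eta$ of them. By Lemma \ref{basic}(a) and
\eqref{eta}, the number of rows they match would be at least
\[
\frac{L\eta n}{8}-\binom L2d\ \geq\ 2n-\frac{145d}{\eta^2}\ >\ n .
\]
Call a line ambiguous if two distinct rich polynomials match it. By Lemma
\ref{basic}(a) and \eqref{eta} again, there are at most
$256d/\eta^2\leq\eta n/16$ ambiguous lines.

Let $H$ be the set of points that are explained by a rich polynomial and lie on
no ambiguous line, and attach that polynomial to the point. If two points of $H$
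share a line, both polynomials match it, so they are equal. Thus $H$ is
coherent. By Proposition \ref{rich}, fewer than $\eta n^2$ points of $G$ are
explained by no rich polynomial. Hence
\[
|G\setminus H|\leq\eta n^2+\eta n^2/16=17\theta n^2 . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

If $\theta>1/16$, we may take $H=\emptyset$. So assume $\theta\leq1/16$. Index
the coordinates by $\mathbb Z/m$, and write $X_i$ for the variables and $x_i$ for
the coordinates of a point.

We shall construct polynomials $f^{i,k}_x$ in the $k$ cyclically consecutive
variables $X_i,\dots,X_{i+k-1}$, of degree at most $d$ in each. One should think
of $f_x^{i,k}$ as defined on the flat through $x$ spanned by these directions.
For $x\in G$, let $f^{i,0}_x\in\F$ be the common value in \eqref{G}, and let
$f^{i,1}_x=T_{\ell_i(x)}(X_i)$.

\begin{proposition}\label{induct}
There are sets $G=H_1\supset H_2\supset\dots\supset H_m$ with
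\[
|H_{k-1}\setminus H_k|\leq17m\theta n^m\qquad(2\leq k\leq m),
\]
and polynomials $f^{i,k}_x$ for $x\in H_k$, with the following properties for
every $i$ and every $1\leq k\leq m$. Put $j=i+k-1$.
\begin{enumerate}[(a)]
\item $f^{i,k}_x\big|_{X_j=x_j}=f^{i,k-1}_x$ and
$f^{i,k}_x\big|_{X_i=x_i}=f^{i+1,k-1}_x$.
\item $f^{i,k}_x=f^{i,k}_{x'}$ whenever $x,x'\in H_k$ lie on a common line in
direction $i$ or in direction $j$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{induct}}

For $k=1$, both properties hold by definition. Let $2\leq k\leq m$, and suppose
the construction has been made up to $k-1$. Fix $i$, put $j=i+k-1\neq i$, and let
\[
\mathbb K=\F(X_{i+1},\dots,X_{j-1}),
\]
with $\mathbb K=\F$ when $k=2$. Let $\Pi$ be one of the $n^{m-2}$ planes of
$\Omega$ in directions $i$ and $j$. We identify $\Pi$ with
$S_i\times S_j\subset\mathbb K^2$, and regard the lines in direction $i$ as rows.

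Define a table on $\Pi$ over $\mathbb K$ as follows. A row through a point
$x\in H_{k-1}$ receives $f^{i,k-1}_x\in\mathbb K[X_i]$. A column through a point
$x\in H_{k-1}$ receives $f^{i+1,k-1}_x\in\mathbb K[X_j]$. Lines that miss
$H_{k-1}$ receive $0$. This is well defined by (b) for $k-1$. By (a) for $k-1$,
the row and the column through $x\in H_{k-1}\cap\Pi$ both take the value
$f^{i+1,k-2}_x$ at $x$. So $H_{k-1}\cap\Pi$ lies in the agreement set of this
table.

Apply Theorem \ref{planar} over $\mathbb K$. It gives a coherent set that contains
all but $17\theta n^2$ points of $H_{k-1}\cap\Pi$. For a point $x$ of $H_{k-1}$ in
this set, let $f^{i,k}_x\in\mathbb K[X_i,X_j]$ be the polynomial attached to it.

This polynomial matches more than $d$ rows. It is therefore obtained from $d+1$
of them by Lagrange interpolation in $X_j$, with nodes in $\F$. Every row is a
polynomial over $\F$ in $X_i,\dots,X_{j-1}$ of degree at most $d$ in each
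variable. Hence $f^{i,k}_x$ is a polynomial over $\F$ in $X_i,\dots,X_j$ with the
same bound on its degrees.

Property (a) says that $f_x^{i,k}$ explains $x$ in the table on $\Pi$, and (b) is
coherence. Finally, let $H_k$ consist of the points of $H_{k-1}$ that are
retained for all $m$ values of $i$. At most $m\cdot n^{m-2}\cdot17\theta n^2$
points are lost. \qed

\subsection{Gluing the polynomials}

Start from $H_m$. As long as some line contains between $1$ and $d$ of the
remaining points, discard those points. Let $H$ be the set that is left. Each of
the $mn^{m-1}$ lines is emptied at most once, so by \eqref{thetan},
\[
|G\setminus H|\leq17m(m-1)\theta n^m+md\,n^{m-1}\leq17m^2\theta n^m .
\]

It remains to show that $H$ is coherent. Let $x\in H$ and fix $i$. Both
$f^{i,m}_x$ and $f^{i+1,m}_x$ belong to $\Pd$. The direction $i$ is the first
direction of $f^{i,m}_x$ and the last direction of $f^{i+1,m}_x$. By (b) and (a),
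every $x'\in H\cap\ell_i(x)$ therefore satisfies
\[
f^{i,m}_x\big|_{X_i=x'_i}=f^{i,m}_{x'}\big|_{X_i=x'_i}=f^{i+1,m-1}_{x'}
=f^{i+1,m}_{x'}\big|_{X_i=x'_i}=f^{i+1,m}_x\big|_{X_i=x'_i}.
\]
There are more than $d$ such points $x'$, so $f^{i,m}_x=f^{i+1,m}_x$. Thus
$f_x:=f^{i,m}_x$ does not depend on $i$.

By (b), $f_x=f_{x'}$ whenever $x,x'\in H$ share a line in any direction. Applying
the first identity in (a) $m-1$ times shows that the restriction of $f_x$ to
$\ell_i(x)$ is $f^{i,1}_x=T_{\ell_i(x)}$. So $f_x$ explains $x$, and $H$ is
coherent. \qed

\end{document}
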